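# Ludics is fully complete for linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an untyped ludics with unrestricted repetitions that is fully complete for linear logic. The logic has all connectives and units, propositional variables, positive second-order quantifiers, and least and greatest fixed points. The only winning condition is the absence of silent actions, which generalize the daimon. Linearity, the side condition of promotion, uniformity in the variables, finiteness, and the thread condition on infinite proofs all follow from orthogonality. The model also has stability, internal completeness, and separation for deterministic designs. The restriction to positive quantifiers cannot be removed.

## 1. Introduction

Ludics [G01] aims to recover logic from interaction. Untyped *designs* interact, and a type, or *behaviour*, is the set of designs that pass some set of tests. Full completeness says that the winning designs in the behaviour of a formula are its proofs. Extending this theorem to the exponentials has been the main problem of the subject [Ab, BF].

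### Previous results

- Girard [G01] proved full completeness for the Π¹ sequents of a second-order multiplicative-additive calculus. His designs are affine by definition. To handle variables he equips behaviours with partial equivalence relations and requires winning designs to be *uniform*.
- Maurel [Ma] allowed repetitions and recovered a form of separation, without a completeness theorem.
- Basaldella and Faggian [BF] proved full completeness with repetitions for a polarized calculus with no propositional variables, in which every hypothesis can be duplicated. Finiteness is assumed, and separation fails.
- Basaldella and Terui [BT] added the additives and removed the finiteness assumption. In [BT2] they treated recursive types. The logic remains polarized, with unrestricted contraction.
- Baelde, Doumane and Saurin [BDS15] treated least and greatest fixed points without exponentials. They proved completeness for *essentially finite* designs.

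Outside ludics, Melliès [Me] gave a fully complete model of propositional linear logic in which strategies are typed from the outset. Ragot, Seiller and Tortora de Falco [RST] gave a complete untyped realizability model of the multiplicative fragment. Curzi and Leigh [CL] use orthogonality between typed derivations to prove cut elimination for infinite proofs.

To my knowledge, no untyped interactive model was known to be fully complete for linear logic itself, where linear and duplicable hypotheses coexist.

### What is new

We define one universe of designs and one orthogonality relation, without reference to formulas, and prove the following.

1. **Full completeness** (Theorem 3.1). For every Π¹ sequent of linear logic with fixed points, a normal design without silent actions belongs to the behaviour if and only if it is typed by a focused cut-free proof.
2. **Stability, separation for deterministic designs, and internal completeness** (Section 6). In particular, separation of designs with repetitions is compatible with full completeness, a question left open in [BF].
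3. **Sharpness** (Proposition 7.1). With one universal quantifier in a hypothesis, no calculus of finite proofs is fully complete for the model.

Our tests are more general than those of [BF]. Proofs are focused proofs, as usual in ludics, and fixed points are guarded.

### The method

Repetitions create a basic obstacle. If P[V,V′] succeeds for all V and V′ in a type, then so does P[V,V]. Contraction therefore seems impossible to refute.

We attach to each tested value a natural number, its *stake*. The stake is counted once, however often the value is copied, and tests spend it through a single counter. Tests can also read a clock. Logical types are defined at time 0 only, and later times are used to test propositional variables.

The term syntax is Terui's [Te]. Conjunctions of tests come from [BF, BT], and the idea of building a counter-design along a branch comes from [BT]. Stakes are inspired by phase semantics [G87] and quantitative realizability [DH, Br]. The game of Section 4 adapts the standard analysis of the modal μ-calculus [SE].

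## 2. Designs and orthogonality

Fix a countable set of *names* a, b, …, with infinitely many of each finite arity. *Designs* are the possibly infinite terms of the following grammar that have finitely many free variables. They are taken up to renaming of bound variables.

> values: V ::= x | Σ_a a(x⃗).P_a
>
> commands: P ::= Ω | V|a⟨V₁,…,V_k⟩ | ⋀_{i∈J} P_i | P₁∥…∥P_k | inc P | dec P | clock(P₀,P₁,…)

An abstraction has one body P_a for each name, and bodies that we do not write are Ω. Lists of arguments and bound variables match the arity of the name. The set J is countable.

The last five constructors are the *silent actions*. We use these abbreviations:

- ✠, the daimon, is the empty conjunction.
- ◇ is the empty fork, that is, ∥ with k = 0.
- [t]P is the clock with P in position t and Ω elsewhere.
- nil is the abstraction all of whose bodies are Ω.

Reduction takes place only at the root:

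> (Σ_a a(x⃗).P_a)|b⟨W⃗⟩ → P_b[W⃗/x⃗].

For a closed command P and s, n ∈ ℕ, we define (s,n) ⊨ P inductively. It is read "P succeeds at time s with counter n".

| Conclusion | Premises |
|---|---|
| (s,n) ⊨ P, where P → P′ | (s,n) ⊨ P′ |
| (s,n) ⊨ ⋀ P_i | (s,n) ⊨ P_i for all i |
| (s,n₁+…+n_k) ⊨ P₁∥…∥P_k | (s,n_i) ⊨ P_i for all i |
| (s,n) ⊨ inc P | (s,n+1) ⊨ P |
| (s,n+1) ⊨ dec P | (s,n) ⊨ P |
| (s,n) ⊨ clock(P₀,P₁,…) | (s+1,n) ⊨ P_s |

Derivations are well-founded trees, and the root of a command determines which rule applies. Thus Ω never succeeds, ✠ always succeeds, and ◇ succeeds exactly when the counter is 0. We write **n ⊨ P** for (0,n) ⊨ P.

A *staked value* is a pair (n,V) with n ∈ ℕ and V a closed value. A *test* is a pair (m,T) with m ∈ ℕ and T a command whose only possible free variable is z. Define

> (n,V) ⊥ (m,T) if and only if n+m ⊨ T[V/z].

We abbreviate T[V/z] to T[V]. A *behaviour* is the set of all staked values orthogonal to some set of tests. Intersections of behaviours are behaviours.

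### Normal forms

The infinite η-expansion, which is Girard's fax, is defined corecursively by

> η(V) = Σ_a a(y₁,…,y_k). V|a⟨η(y₁),…,η(y_k)⟩.

The normal form nf(D) is also defined corecursively. Put nf(x) = η(x), and normalize an abstraction body by body. For a command P, reduce it as long as possible.

- If reduction diverges or reaches Ω, then nf(P) = Ω.
- If it reaches x|a⟨V⃗⟩, then nf(P) = x|a⟨nf(V⃗)⟩.
- If it reaches a silent action, keep that action and normalize its subcommands.

A design is **pure** if it is normal and has no silent action. It is **deterministic** if it is normal and has no silent action other than ✠. Up to notation and the choice of names, deterministic designs are the deterministic strategies of [BF]. Pure designs may be infinite and may duplicate or discard any variable.

Write D′ ⊑ D if D′ is obtained from D by replacing some subcommands by Ω.

Let ≼ be the largest relation on designs with the following two properties.

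- If V ≼ W, then V = ηʲ(V′) and W = ηᵏ(W′) for some j, k ≥ 0. Here V′ and W′ are either the same variable, or abstractions whose corresponding bodies are related.
- If P ≼ Q, then one of the following holds:
  1. P = Ω.
  2. P′ ≼ Q, where P → P′ or P is a conjunction with conjunct P′.
  3. Q →* Q′, where P and Q′ have the same root symbol and related immediate subdesigns.

**Lemma 2.1.**

(a) If D ≼ E and U_i ≼ U′_i for all i, then D[U⃗/x⃗] ≼ E[U⃗′/x⃗].

(b) If P ≼ Q are closed and (s,n) ⊨ P, then (s,n) ⊨ Q.

(c) D′ ⊑ D implies D′ ≼ D. Also V ≼ η(V), and D ≼ nf(D) ≼ D.

*Proof.* (a) The set of all such pairs has the two defining properties, because η and → commute with substitution.

(b) Use induction on the derivation. Case 1 is impossible. Case 2, and case 3 for a silent action, follow directly from the induction hypothesis.

In the remaining case, P = ηʲ(V′)|a⟨U⃗⟩ and Q′ = ηᵏ(W′)|a⟨U⃗′⟩. Let P_a ≼ Q_a be the bodies of V′ and W′ at a. Then P reduces in j+1 steps to P_a[ηʲ(U⃗)/x⃗], and Q′ reduces to Q_a[ηᵏ(U⃗′)/x⃗]. These reducts are related by (a), so the induction hypothesis applies.

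(c) The relation ⊑ has the defining properties. In particular ≼ is reflexive, which gives V ≼ η(V). The graph of nf and its converse also have the defining properties, once the pairs (x,x) are added. ∎

So behaviours are upward closed under ≼. Moreover, P[V⃗/x⃗] and nf(P)[nf(V⃗)/x⃗] succeed together. These are the monotonicity and associativity principles of ludics.

## 3. The logic and the main theorem

### Formulas

We use synthetic connectives:

> A ::= X | ξ | N
>
> N ::= ¬{a : E⃗_a}_{a∈I} | ∀X.N | μξ.N | νξ.N
>
> E ::= A | !A

Here X is an atom (a propositional variable), ξ is a fixed-point variable, and I is a finite set of names. The list E⃗_a has the arity of a. Each occurrence of ξ lies under an even number of ¬ inside its binder.

We call E *banged* if it has the form !A, and *linear* otherwise. In both cases E♭ denotes A. We write ¬(E₁,…,E_k) when I consists of one default name of arity k.

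The formula ¬{a : E⃗_a} stands for the linear negation of ⊕_a (1 ⊗ E_{a,1} ⊗ … ⊗ E_{a,k}).

A *sequent* has the form Δ ⊢ or Δ ⊢ A, where Δ is a finite set of hypotheses x : E. It has no free fixed-point variables. Hypotheses are on the *left*, the conclusion is on the *right*, and the side of a subformula changes at each ¬. The sequent is **Π¹** if every ∀ is on the right.

To *unfold* N, repeatedly replace a leading σξ.N′ by N′[σξ.N′/ξ], for σ ∈ {μ,ν}, and a leading ∀X.N′ by N′[Y/X], where Y is a fresh *eigenvariable*. This ends in a formula ¬{a : E⃗_a}.

### Proofs

Let Θ range over sets of banged hypotheses and Γ over sets of linear ones. Commas denote disjoint unions. The rules for Π¹ sequents, annotated with pure designs, are as follows.

**(Ax)** Θ, x:X ⊢ η(x) : X. Also Θ ⊢ η(x) : X if x:!X is in Θ.

**(R)** Let N unfold to ¬{a : E⃗_a}_{a∈I}. From Θ, Γ, y⃗_a:E⃗_a ⊢ P_a for all a ∈ I, infer

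> Θ, Γ ⊢ Σ_a a(y⃗_a).P_a : N.

The bodies at names outside I are ignored.

**(L)** Let N unfold to ¬{a : E⃗_a}_{a∈I}, and let a ∈ I. From Θ, Γ_i ⊢ M_i : E♭_{a,i} for i = 1,…,k, infer

> Θ, Γ₀, Γ₁, …, Γ_k ⊢ x|a⟨M₁,…,M_k⟩.

Here either Γ₀ = {x:N}, or Γ₀ is empty and x:!N is in Θ. Moreover, Γ_i must be empty whenever E_{a,i} is banged.

Derivations may be infinite. We take all bound variables and eigenvariables to be distinct.

A *thread* is an infinite sequence u₀, u₁, … of (L)-nodes such that the head variable of u_{j+1} is bound by an (R)-premise of u_j. Every thread can be extended backwards to the end sequent. Its types trace a path in the syntax tree of a formula of that sequent, jumping from each ξ back to its binder.

Among the fixed-point variables met infinitely often on such a path, one has an outermost binder. We call this binder *dominant*. The thread is *good* if its dominant binder is a left μ or a right ν.

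A **proof** is a derivation in which every infinite branch contains a good thread. This is the usual validity condition [BDS16, BS]. Without fixed points there are no threads, so proofs are finite by König's lemma. The *design of a proof* is its annotation with all ignored bodies set to Ω.

### Relation to the usual syntax

Every formula F of linear logic, in negation normal form, is linearly equivalent to a formula F• of our grammar. Writing F̄ for linear negation, put

> X• = X, X̄• = ¬(X), ⊥• = ¬(), ⊤• = ¬{},
>
> (F⅋G)• = ¬(F̄•,Ḡ•), (F&G)• = ¬{l : F̄•, r : Ḡ•},
>
> (?F)• = ¬(!¬(F•)), (∀X.F)• = ∀X.¬(F̄•).

For the remaining connectives put F• = ¬(F̄•).

If F contains no ∃, then ⊢ F• is Π¹. On these formulas, (L) with (Ax), and (R), are the two phases of Andreoli's focused calculus. By his theorem that focusing preserves provability [An], F is provable if and only if ⊢ F• has a proof. This fact explains the scope of our result and is not used in its proof.

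### Interpretation

For sets of staked values, define !**A** = {(n,V) ∈ **A** : n = 0}. Define ¬{a : **E**⃗_a}_{a∈I} as the set of (n,V) such that

> n+Σk_i ⊨ V|a⟨W⃗⟩ for all a ∈ I and all (k_i,W_i) ∈ **E**_{a,i}.

This set is always a behaviour. If **A** is a behaviour, so is !**A**, by means of the test (0,◇).

A *valuation* θ assigns behaviours to atoms and sets of staked values to fixed-point variables. We interpret ! and ¬ as above, and ∀X as the intersection over all behaviours. We interpret μ and ν as the least and greatest fixed points of the monotone map S ↦ ⟦N⟧θ[ξ:=S]. By induction, every ⟦N⟧θ is a behaviour. So these fixed points are also extremal among behaviours.

An *environment* for Δ and θ assigns a staked value ρ(x) = (n_x,V_x) ∈ ⟦E⟧θ to each x:E in Δ. Write D[ρ] for D[V⃗/x⃗]. For designs whose free variables are in Δ, define:

- P ∈ ⟦Δ ⊢⟧ if Σn_x ⊨ P[ρ] for all θ and ρ.
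- M ∈ ⟦Δ ⊢ A⟧ if (Σn_x, M[ρ]) ∈ ⟦A⟧θ for all θ and ρ.

A design is *material* in ⟦S⟧ if it is ⊑-minimal there.

**Example.** Let B = ¬{c : ()}. Consider the contraction κ|p⟨η(x),η(x)⟩, with hypotheses x : B and κ : ¬{p : B,B}. Take

> ρ(x) = (1, c().dec ◇), ρ(κ) = (0, p(u,v). u|c⟨⟩ ∥ v|c⟨⟩).

The resulting command succeeds only with counter 2, whereas the total stake is 1. So contraction is refuted.

**Theorem 3.1 (full completeness).** *Let S be a Π¹ sequent, and let D be a pure design whose free variables are hypotheses of S. Then D ∈ ⟦S⟧ if and only if some proof of S is annotated by D. The pure material designs in ⟦S⟧ are exactly the designs of proofs of S.*

By Lemma 2.1, it follows that every design in ⟦S⟧ without silent actions normalizes to the annotation of a proof, whatever untyped cuts it contains.

It suffices to prove the theorem for sequents Δ ⊢. Indeed, for a fresh variable κ and a unary name q,

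> M ∈ ⟦Δ ⊢ A⟧ if and only if κ|q⟨M⟩ ∈ ⟦Δ, κ:¬{q : A} ⊢⟧.

The forward direction holds by definition. For the converse, each test (m,T) orthogonal to the behaviour ⟦A⟧θ gives an element (m, q(z).T) of ⟦¬{q : A}⟧θ. Proofs of the two sequents correspond by one application of (L).

## 4. Soundness

We first describe membership by a game. At a position (v,A,θ), one player *defends* and the other *attacks*.

If A is an atom or a free fixed-point variable, the game ends. The defender wins exactly when v ∈ θ(A).

Otherwise let v = (n,V), and let A unfold to ¬{a : E⃗_a}_{a∈I}.

1. The attacker assigns behaviours to the new eigenvariables. He then chooses a ∈ I and staked values w_i = (k_i,W_i), with k_i = 0 when E_{a,i} is banged. They must satisfy n+Σk_i ⊭ V|a⟨W⃗⟩.
2. The defender chooses an index i. Play continues at (w_i, E♭_{a,i}) with the extended valuation, and the roles are exchanged.

A player who cannot move loses. An infinite play has a dominant binder. By the evenness condition, the same player defends whenever that binder is met. He wins exactly when it is a ν.

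**Lemma 4.1.** *If v ∈ ⟦A⟧θ, the defender has a winning strategy. Otherwise the attacker has one.*

*Proof.* Use induction on A, for all valuations. The case of variables is immediate.

Let A = ¬{a : E⃗_a}. If v ∈ ⟦A⟧θ, every attack contains some w_i ∉ ⟦E♭_{a,i}⟧θ, and the defender chooses it. If v ∉ ⟦A⟧θ, there is an attack with all w_i ∈ ⟦E_{a,i}⟧θ. In both cases the induction hypothesis finishes the argument.

Let A = ∀X.N. The attacker's first move includes a choice of behaviour for X, after which the game is that of N. Apply the induction hypothesis.

Let A = μξ.N, and put F(S) = ⟦N⟧θ[ξ:=S]. The game for A proceeds as the game for N until ξ is reached at some value w. It then restarts at (w,A), with the original roles.

Put S_α = F(⋃_{β<α} S_β), so that ⟦A⟧θ = ⋃_α S_α. If v ∈ S_α, the defender follows his winning strategy for N with ξ interpreted by ⋃_{β<α} S_β. Any restart occurs at some w ∈ S_β with β < α, and he repeats the procedure. There are finitely many restarts, and he wins the rest of the play.

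If v ∉ ⟦A⟧θ, the attacker follows his winning strategy for N with ξ interpreted by ⟦A⟧θ. Every restart occurs at some w ∉ ⟦A⟧θ, so he can continue. With finitely many restarts he wins the rest of the play. With infinitely many, μξ is dominant and he wins again.

The case of ν is dual, using S^α = F(⋂_{β<α} S^β). ∎

**Proposition 4.2.** *If a proof of the Π¹ sequent Δ ⊢ is annotated by P, then P ∈ ⟦Δ ⊢⟧.*

*Proof.* Suppose that Σn_x ⊭ P[ρ] for some θ and ρ. Call *Opponent* the initial defender in the games (ρ(x),E♭,θ), for x:E in Δ. Fix winning strategies for him.

We construct an infinite branch of the proof, extending θ and ρ along it. Write n(Γ) for the total stake of Γ. At each node Θ,Γ ⊢ Q of the branch we maintain two conditions.

- n(Γ) ⊭ Q[ρ], and the variables of Θ have stake 0.
- Each hypothesis y:E has an associated finite play p_y. It follows Opponent's strategy and ends at (ρ(y),E♭), with Opponent defending.

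Let Q = y|a⟨M⃗⟩, with premises Θ,Γ_i ⊢ M_i : A_i. Extend p_y by attacking with a and w_i = (n(Γ_i),M_i[ρ]). This is legal by the first condition and the side conditions of (L). Opponent's strategy chooses some i.

Suppose that A_i is an atom X. Then M_i = η(x) and w_i = (n_x,η(V_x)) for some hypothesis x of type X or !X. The play p_x is finished and is won by Opponent, so (n_x,V_x) ∈ θ(X). Lemma 2.1 gives w_i ∈ θ(X). Opponent, who is attacking w_i, has then lost. This is impossible.

So the i-th premise ends with (R). Opponent's strategy supplies behaviours for its eigenvariables, a name b, and staked values for the variables y⃗ bound at b. We move to the corresponding premise. The first condition holds there because his attack is legal. For each new variable y_j, let p_{y_j} be the current play followed by the choice of j.

Each thread on this branch, extended back to the root, gives an increasing sequence of plays. Their union follows Opponent's strategy, so he wins it. He defends left formulas and attacks right formulas. The dominant binder is therefore a left ν or a right μ.

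The branch thus contains no good thread, a contradiction. ∎

## 5. Completeness

Fix a Π¹ sequent Δ ⊢ and a pure design P ∈ ⟦Δ ⊢⟧.

### 5.1 The search tree

We assign types to occurrences of subdesigns of P, ignoring linearity for now. This gives a finitely branching tree 𝒯 whose root is P.

- Suppose a command node has the form y|a⟨M₁,…,M_k⟩, where y has type E, the formula E♭ unfolds to ¬{b : E⃗_b}_{b∈I}, and a ∈ I. Its children are the value nodes M_i, with types E_{a,i}. Every other command node is *stuck* and has no children.
- A value node of type X or !X is an *atomic leaf*.
- For any other value node of type E, unfold E♭ to ¬{b : E⃗_b}_{b∈I}, with globally fresh eigenvariables. Its children are its bodies at the names b ∈ I. The variables bound at b receive the types E⃗_b.

Threads make sense in 𝒯, since their definition does not involve the splitting of contexts.

### 5.2 Counter-designs

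A *probe* consists of the following data.

1. A nonempty set U of command nodes that is closed under taking command ancestors and contains no good thread.
2. A stake n_y for each typed variable y, equal to 0 if its type is banged.
3. A command T_X[z] for each atom X, including the eigenvariables. Put θ(X) = {(0,T_X)}^⊥.
4. For each variable y of type X or !X, a closed value V_y with n_y ⊨ T_X[V_y].

A finite U contains no thread at all. Unless stated otherwise, we use the *default data* n_y = 0, T_X = ✠ and V_y = nil.

Given a probe, we define closed values V_y for the remaining variables by simultaneous corecursion.

For an atomic leaf v with atom X, put B_v[z] = T_X[z]. For any other value node v, put

> B_v[z] = ⋀ inc^{n_{y₁}+…+n_{y_l}} ( z|b⟨V_{y₁},…,V_{y_l}⟩ ).

The conjunction ranges over the children of v that lie in U. For each such child, b is its name and y₁,…,y_l are the variables bound there.

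Put C_v[z] = B_v[z] if v has linear type, and C_v[z] = ◇ ∧ B_v[z] if it has banged type.

For a command node u that is not stuck and has children v₁,…,v_k, put

> C_u[z⃗] = C_{v₁}[z₁] ∥ … ∥ C_{v_k}[z_k].

Finally, let y have type E, where E♭ unfolds to ¬{a : E⃗_a}_{a∈I}. Let U(y,a) be the set of nodes of U of the form y|a⟨…⟩. Put

> V_y = Σ_{a∈I} a(z⃗). ( [0]✠ ∧ dec^{n_y} ⋀_{u∈U(y,a)} C_u[z⃗] ).

The guard [0]✠ has no effect at time 0. At later times it gives:

> (†) If y is not of atomic type, every application of V_y fails at every time s ≥ 1.

**Lemma 5.1.** *For every probe and every x:E in Δ, we have (n_x,V_x) ∈ ⟦E⟧θ.*

*Proof.* The stake is 0 when E is banged, so it suffices to treat E♭. By Lemma 4.1, it is enough to give a winning strategy for the initial defender. Whenever we defend, the position will consist of (n_y,V_y) and the type of y without its bang, for some variable y.

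If this type is atomic, we win by item 4 of the probe.

Otherwise the adversary attacks. No eigenvariables are introduced, because the formula is on the left and the sequent is Π¹. He gives a name a and values (k_i,W_i) with n_y+Σk_i ⊭ V_y|a⟨W⃗⟩.

By the definition of V_y, there is u ∈ U(y,a) with Σk_i ⊭ C_u[W⃗]. By the fork rule, u has a child v_i with k_i ⊭ C_{v_i}[W_i]. Since k_i = 0 when v_i has banged type, we obtain k_i ⊭ B_{v_i}[W_i]. We choose this i and become the attacker.

If v_i is an atomic leaf with atom X, then (k_i,W_i) ∉ θ(X), and we win.

Otherwise some conjunct of B_{v_i}[W_i] fails:

> k_i + Σ_j n_{y_j} ⊭ W_i|b⟨V_{y₁},…,V_{y_l}⟩.

We attack with b and the values (n_{y_j},V_{y_j}), interpreting the eigenvariables of v_i by θ. If the adversary can answer, he chooses some y_j, and we again defend a position of the required form.

In an infinite play, the successive nodes u form a thread in U. It is not good, so its dominant binder is a left ν or a right μ. We defend left formulas and attack right ones, so we win. ∎

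For a node w, let w\* be the closed design obtained by substituting V_y for each free variable y. For command nodes u and value nodes v, define

> K(u) = {n : n ⊨ u\*}, K(v) = {n : n ⊨ C_v[v\*]}.

**Lemma 5.2.** *Every probe has the following properties.*

0. *Σ_{x∈Δ} n_x belongs to K(root).*
1. *Let u ∈ U be a node that is not stuck, with head y and children v_i. Every n ∈ K(u) can be written n = n_y + Σk_i with k_i ∈ K(v_i).*
2. *Let u ∈ U be a child of v, with bound variables y⃗. If n ∈ K(v), then n + Σn_{y_j} ∈ K(u).*
3. *If v has banged type, then K(v) ⊆ {0}.*
4. *If v is an atomic leaf with atom X and n ∈ K(v), then n ⊨ T_X[v\*].*

*In items 1 and 2, the resulting derivations of success are proper subderivations of the given one.*

*Proof.* Item 0 follows from Lemma 5.1 and P ∈ ⟦Δ ⊢⟧.

For item 1, reduce u\* = V_y|a⟨v⃗\*⟩, pass through dec^{n_y}, select the conjunct indexed by u, and invert the fork rule.

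For item 2, select the conjunct of B_v[v\*] indexed by u, pass through the increments, and reduce once. The result is u\*.

Items 3 and 4 follow from the definition of C_v. ∎

In particular, **K(w) is nonempty for every node w of U and for every child of such a node.** We now apply this to suitable probes.

### 5.3 No node is stuck

Suppose u is stuck. Let U consist of the command nodes on the path to u, and use the default data.

Then u\* is Ω, or an application of nil, or an application of some V_y at a name outside its index set. In each case K(u) is empty, a contradiction.

### 5.4 Every infinite branch contains a good thread

Suppose that some infinite branch contains none. Its command nodes, with the default data, form a probe.

Start with the derivation given by Lemma 5.2(0), and apply items 1 and 2 along the branch. This gives an infinite descending sequence of subderivations, a contradiction.

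### 5.5 Every atomic leaf is an axiom

Let M be an atomic leaf with atom X. Let 𝒳 be the set of variables of type X or !X in scope at M. Let U consist of the command nodes on the path to M.

We use the default data, except for T_X and the values of the variables of type X or !X. For every such probe, Lemma 5.2 gives

> (‡) n ⊨ T_X[M\*] for some n.

**Claim A.** *For each name a, there is x_a ∈ 𝒳 such that the body of M at a(z⃗) is x_a|a⟨η(z₁),…,η(z_k)⟩.*

*Proof.* Suppose not, and follow M to a first point of disagreement. We obtain r ≥ 1, values M₁ = M, M₂, …, M_r, names a₁,…,a_r and indices i₁,…,i_{r−1}, with the properties below.

Call a variable *expected at step 1* if it lies in 𝒳. Call it *expected at step t+1* if it is the i_t-th variable bound by M_t at a_t.

- For t < r, the body of M_t at a_t is h|a_t⟨…⟩ with h expected at step t. Its i_t-th argument is M_{t+1}.
- The body Q of M_r at a_r is not of the form h|a_r⟨…⟩ with h expected at step r.

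Define values W_t and argument lists L_t by downward recursion. The list L_t has the arity of a_t. Its entries are nil, except that for t < r its i_t-th entry is W_{t+1}. Put

> W_r = a_r(z⃗). [r]✠,
>
> W_t = a_t(z⃗). [t] ( z_{i_t}|a_{t+1}⟨L_{t+1}⟩ ) for t < r,
>
> T_X[z] = [0] ( z|a₁⟨L₁⟩ ).

Give every variable of type X or !X the value W₁. The run of T_X[W₁] reaches W_t|a_t⟨L_t⟩ at time t, for each t ≤ r, and then succeeds. So these data form a probe.

Now run T_X[M\*]. By induction on t, at time t it reaches a closed instance of M_t|a_t⟨L_t⟩, in which the variables expected at step t have value W_t. At time r it therefore reaches an instance of Q.

If Q = Ω, this fails. Otherwise Q = h|b⟨…⟩, and there are three possibilities for the value of h.

- It is nil, and the application fails.
- It is V_y for a variable y of non-atomic type. The application fails by (†), since r ≥ 1.
- It is W_t, where h is expected at step t. Success at time r requires t = r and b = a_r, which the choice of Q excludes.

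So T_X[M\*] fails for every counter, contradicting (‡). ∎

**Claim B.** *The variable x_a does not depend on a.*

*Proof.* Suppose x_a ≠ x_b. Put

> W = a(z⃗).dec ◇ + b(z⃗).◇,
>
> W′ = a(z⃗).◇ + b(z⃗).dec ◇,
>
> T_X[z] = ◇ ∧ inc ( z|a⟨nil,…⟩ ∥ z|b⟨nil,…⟩ ).

Both T_X[W] and T_X[W′] succeed with counter 0. Give x_a the value W, and all other variables of type X or !X the value W′.

In T_X[M\*], the conjunct ◇ forces the counter to be 0, so the fork receives 1. By Claim A, each of its two components requires 1. This contradicts (‡). ∎

Hence M = η(x) for some x ∈ 𝒳.

### 5.6 The linear hypotheses can be distributed

Fix a variable y of linear type. We seek a function χ_y : 𝒯 → {0,1} that records which linear contexts contain y. Write 𝟙(φ) for 1 if φ holds and 0 otherwise. We need the following equations.

- (i) χ_y(root) = 𝟙(y ∈ Δ).
- (ii) χ_y(u) = 𝟙(x = y) + Σχ_y(v_i), for a command node u with head x and children v_i.
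- (iii) χ_y(u) = χ_y(v) + 𝟙(y is bound between v and u), for a child u of a value node v.
- (iv) χ_y(v) = 0, for a value node v of banged type.
- (v) χ_y(v) = 𝟙(x = y), for an atomic leaf v = η(x).

Let U consist of the command nodes of depth at most d. Put n_y = 1, and give every other variable stake 0. Fix a nullary name c. For all atoms X and all variables x of atomic type, put

> T_X[z] = z|c⟨⟩, V_x = c(). dec^{n_x} ◇.

These data form a probe.

Starting from the root, use Lemma 5.2(0)–(2) to choose χ^d(w) ∈ K(w) for all nodes of U and their children. These choices satisfy (i)–(iii). They satisfy (iv) by Lemma 5.2(3). They satisfy (v) by Lemma 5.2(4), because η(V_x)|c⟨⟩ succeeds only with counter n_x.

Along any path, χ^d can increase only at the binder of y, and then only by 1. If y has a binder, the value at the root is 0. Hence all values lie in {0,1}.

The tree 𝒯 is countable, so some subsequence of (χ^d) converges pointwise. Each equation involves finitely many nodes and holds for all large d. The limit χ_y therefore satisfies all the equations.

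### 5.7 Proof of Theorem 3.1

At each node w of 𝒯, let Θ_w be the set of banged hypotheses in scope, and let Γ_w = {y : χ_y(w) = 1}. By (i)–(iii), the variables of Γ_w are in scope at w.

No node is stuck, by 5.3. Equations (ii) and (iv) make every command node an instance of (L). Equation (iii) makes every non-atomic value node an instance of (R). By 5.5 and equation (v), every atomic leaf is an instance of (Ax).

So 𝒯 is a derivation of Δ ⊢ P, and it is a proof by 5.4. Together with Proposition 4.2, this proves the first assertion.

For the second assertion, let D ∈ ⟦S⟧ be pure and material. Setting the ignored bodies of its proof to Ω gives a design in ⟦S⟧ below D. By minimality, this design is D.

Conversely, let D be the design of a proof, and let D′ ⊑ D lie in ⟦S⟧. Then D′ is pure. By 5.3, no command node of the search tree of D has been replaced by Ω. By 5.5, nothing inside an atomic leaf has been replaced. All other bodies of D are already Ω, so D′ = D. ∎

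## 6. Stability, separation and internal completeness

A nonempty family of designs D_λ ⊑ D has a meet ⊓D_λ, which keeps exactly the nodes kept by every D_λ. Meets commute with substitution. Indeed, a node inside a substituted copy survives exactly when both the variable occurrence and that node survive.

**Theorem 6.1 (stability).** *Let (s,n) ⊨ P. Let (P_λ) be a nonempty family with P_λ ⊑ P and (s,n_λ) ⊨ P_λ for some n_λ. Then (s,n) ⊨ ⊓P_λ.*

*Proof.* Use induction on the derivation for P. No P_λ is Ω, so all have the same root symbol as P.

For a silent action, the subcommands in the premises, and their times, do not depend on the counter. Apply the induction hypothesis to each premise, and then apply the same rule.

For a reduction step, apply the induction hypothesis to the reducts, and use that meets commute with substitution. ∎

Consequently, every element of a behaviour, or of a set ⟦S⟧, has a least subdesign that still belongs to it. This is its *incarnation*.

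**Theorem 6.2 (separation).** *If P ≠ Q are deterministic commands, some closing substitution makes exactly one of them succeed at (0,0). Hence any two distinct closed deterministic values are distinguished by a test.*

*Proof.* Follow a common path to a first disagreement. At step t < r, both commands have the form h_t|a_t⟨…⟩. The path enters argument i_t and then its body at b_t, which binds the variables y⃗_t.

The path ends at commands P_r and Q_r that differ in their root symbol or head variable. Exchanging P and Q if necessary, assume that P_r ≠ Ω and Q_r ≠ ✠.

For each variable y that is free, or bound on the path, define a closed value V_y. Its body at a(z⃗) is a clock with these entries:

- At position t < r, put z_{i_t}|b_t⟨V_{y⃗_t}⟩ if (h_t,a_t) = (y,a).
- At position r, put ✠ if P_r has the form y|a⟨…⟩.
- At all other positions, put Ω.

After substitution, both runs follow the path and reach the instances of P_r and Q_r at time r. The first succeeds and the second fails.

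For two closed values, choose a name a at which their bodies differ, and use the test (0, z|a⟨V⃗⟩). ∎

In particular, this separates Maurel's pair of strategies, which [BF] use to show that separation fails in their model. The theorem concerns deterministic designs only. General tests have syntactic redundancies, such as P ∧ P.

Internal completeness holds for arbitrary behaviours, including those that interpret no formula. For the negative connective ¬ it is the definition. For the dual positive connective, and for the exponential, it takes the following form.

**Theorem 6.3 (internal completeness).** *Let **N** = ¬{b : **E**⃗_b}_{b∈I}, where the **E**_{b,i} are any behaviours. Let T = z|a⟨M₁,…,M_k⟩ have no free variable other than z.*

1. *Suppose z is not free in the M_i. Then (m,T) ⊥ **N** if and only if a ∈ I and there is a decomposition m = Σk_i with (k_i,M_i) ∈ **E**_{a,i} for all i.*
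2. *In general, (m,T) ⊥ !**N** if and only if a ∈ I and there is a decomposition m = Σk_i with (k_i,M_i[V]) ∈ **E**_{a,i} for all i and all (0,V) ∈ **N**.*

*Proof.* Both "if" directions follow from the definition of **N**.

For the converse of 1, we use only orthogonality to !**N**. The element (0, Σ_{b∈I} b(z⃗).✠) shows that a ∈ I.

For each i and each j ≤ m with (j,M_i) ∉ **E**_{a,i}, choose a test (m_{ij},T_{ij}) that is orthogonal to **E**_{a,i} but not to (j,M_i). Put T_i = ⋀_j inc^{m_{ij}} T_{ij}.

Let H have body T₁[z₁]∥…∥T_k[z_k] at a, and body ✠ at the other names. Then (0,H) ∈ **N**. So m = Σk_i with k_i ⊨ T_i[M_i] for all i. By the choice of T_i, this forces (k_i,M_i) ∈ **E**_{a,i}.

For the converse of 2, we use the idea of [BF]. The set !**N** is closed under conjunction, taken body by body, and V∧V′ ≼ V and V∧V′ ≼ V′. Applying T to V∧V′ and using Lemma 2.1 gives

> m ⊨ V′|a⟨M⃗[V]⟩ for all (0,V), (0,V′) ∈ **N**.

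The argument for 1 now gives a ∈ I, and a suitable decomposition of m for each V.

There are only finitely many decompositions. If each failed for some V, all would fail for the conjunction of these values, by Lemma 2.1. So one decomposition works for every V. ∎

## 7. The restriction to Π¹ is necessary

Write λx⃗.P and V⟨W⃗⟩ for abstraction and application at the default name of the relevant arity. Let

> Nat = ∀X.¬( !¬(X,¬(X)), X, ¬(X) ),

and let S be the sequent f : Nat, κ : ¬{tt : (), ff : ()} ⊢. It has one left quantifier and no fixed points.

**Proposition 7.1.** *The set ⟦S⟧ contains continuum many pure material designs. Hence no calculus with countably many proofs is fully complete for S.*

*Proof.* Define

> ⌜0⌝ = λy.y⟨⟩, ⌜n+1⌝ = λy.y⟨⌜n⌝⟩, Succ = λx y. y⟨λy′.y′⟨x⟩⟩.

For a sequence b ∈ {tt,ff}^ℕ, put

> R_n[x] = x⟨ λ().κ|b_n⟨⟩ + λx′.R_{n+1}[x′] ⟩,
>
> P_b = f⟨Succ, ⌜0⌝, λx.R₀[x]⟩.

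Then R₀[⌜n⌝] →* κ|b_n⟨⟩ and Succ⟨⌜n⌝,W⟩ → W⟨⌜n+1⌝⟩.

Let **X** = {(0,⌜n⌝) : n ∈ ℕ}^⊥⊥. A test orthogonal to all the numerals is orthogonal to **X**. So the two reductions show that (0,Succ) ∈ ¬(**X**,¬(**X**)), and that λx.R₀[x] lies in ¬(**X**) in every environment, with the stake of κ. Instantiating Nat at **X** gives P_b ∈ ⟦S⟧.

Let D_b be the incarnation of nf(P_b). It is pure and material. We show that D_b determines b.

Let F_n be the n-fold iterator:

> F_n = λg x₀ y. g⟨x₀, λx₁. g⟨x₁, … λx_n. y⟨x_n⟩ …⟩⟩,

with F₀ = λg x₀ y. y⟨x₀⟩. The definition of ¬ gives (0,F_n) ∈ ⟦Nat⟧.

Put H = tt().✠ + ff().✠ and H′ = b_n().✠. Substitute F_n for f, and H or H′ for κ. Both D_b[F_n,H] and nf(P_b)[F_n,H′] succeed at (0,0), and both lie below nf(P_b)[F_n,H]. By Theorem 6.1, their meet D_b[F_n,H′] succeeds.

If D_b = D_{b′}, then P_{b′}[F_n,H′] succeeds, by Lemma 2.1. This command reduces to H′|b′_n⟨⟩, so b′_n = b_n. Since n was arbitrary, b = b′. ∎
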